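# Skew Jack polynomials in many variables and infinite harmonic functions on the Gelfand–Tsetlin graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the indecomposable semifinite harmonic functions on the Gelfand–Tsetlin graph with Jack edge multiplicities, for every parameter $\theta>0$. Each is obtained from a finite one by attaching two Young diagrams. We also find all limits of normalized skew Jack polynomials $P_{\nu/\lambda}$ when $\lambda$ is fixed and the length of $\nu$ tends to infinity, together with the limits of the corresponding Martin kernels. The proofs do not use the conjectural positivity of the structure constants of Jack polynomials.

**Contents**

1. Introduction
2. Jack polynomials and eigenfunctions
3. An estimate for the rows of a random path
4. Necessary and sufficient conditions of convergence
5. Flanges do not grow
6. Proofs of the main theorems

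## 1. Introduction

### 1.1. The classification theorem

Fix $\theta>0$. Let $GT_n$ be the set of signatures $\lambda=(\lambda_1\ge\dots\ge\lambda_n)\in\mathbb Z^n$, with $GT_0=\{\varnothing\}$, and let $GT=\bigsqcup GT_n$. Put
$$|\lambda|=\sum\lambda_i,\qquad \|\lambda\|=\max|\lambda_i|,\qquad \lambda^*=(-\lambda_n,\dots,-\lambda_1).$$
We write $P_\lambda$ for the monic Jack Laurent polynomial; Macdonald's parameter is $1/\theta$. Skew polynomials are defined by
$$P_\nu(y_1,\dots,y_n,z_1,\dots,z_m)=\sum_{\lambda\in GT_n}P_\lambda(y)\,P_{\nu/\lambda}(z).$$
They are symmetric and have nonnegative coefficients. We have $P_{\nu/\lambda}\neq0$ exactly when $\nu_i\ge\lambda_i\ge\nu_{i+m}$ for all $i$, and then we write $\lambda\le\nu$. For $m=1$ we write $\lambda\prec\nu$ and $P_{\nu/\lambda}(z)=\psi_{\nu/\lambda}z^{|\nu|-|\lambda|}$. Set $\dim(\lambda,\nu)=P_{\nu/\lambda}(1,\dots,1)$.

The numbers $\psi_{\nu/\lambda}$ are the Jack multiplicities of the edges of the Gelfand–Tsetlin graph. For $\theta=1$ they govern the branching of characters of $U(n)$. For $\theta=\frac12,2$ they govern that of spherical functions on $U(n)/O(n)$ and $U(2n)/Sp(n)$.

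A function $\varphi:GT\to[0,\infty]$ is *harmonic* if
$$\varphi(\lambda)=\sum_{\nu\succ\lambda}\psi_{\nu/\lambda}\,\varphi(\nu).\tag{1.1}$$
It is *semifinite* if, in addition, it can be recovered from its finite values:
$$\varphi(\lambda)=\lim_{N\to\infty}\sum_{\nu\in GT_N,\ \varphi(\nu)<\infty}\dim(\lambda,\nu)\,\varphi(\nu).\tag{1.2}$$
Finite harmonic functions count as semifinite. A semifinite $\varphi\not\equiv0$ is *indecomposable* if every semifinite $\varphi'\le\varphi$ is a constant multiple of $\varphi$ on the set $\{\varphi<\infty\}$. Our problem is to list the indecomposable functions.

The finite ones are known. Let $\Omega$ be the set of functions on the unit circle of the form
$$F(z)=Cz^bF_+(z)F_-(1/z),\qquad F_\pm(z)=e^{\gamma^\pm z}\prod_{i\ge1}\frac{1+\beta^\pm_iz}{(1-\alpha_i^\pm z)^\theta}.\tag{1.3}$$
Here $b\in\mathbb Z$, the other parameters are nonnegative and summable, $\alpha_i^\pm<1$, and $C$ is fixed by $F(1)=1$. Define $\varphi_F$ by
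$$F(z_1)\cdots F(z_n)=\sum_{\lambda\in GT_n}\varphi_F(\lambda)P_\lambda(z).$$
Okounkov and Olshanski [OO2, Theorem 1.3] proved, in a different parametrization, that up to scalars these are all the finite indecomposable functions.

Call $F$ *finite on the upper side* if $\gamma^+=0$ and only finitely many $\alpha^+_i,\beta^+_i$ are nonzero. In that case put
$$k=\#\{i:\alpha^+_i>0\},\qquad l=b+\#\{i:\beta_i^+>0\}.$$
These numbers depend only on $F$, since they can be read off from its singularities on $(1,\infty)$ and its growth at $-\infty$. The *upper flange* $\sigma^+(\lambda)$ is the partition formed by the positive numbers among $\lambda_j-l$, $j>k$. Set
$$f_m(x)=\frac{\Gamma(x+\theta m+1)}{\Gamma(x+\theta m+\theta)},\qquad
H^+(\lambda)=\prod_{i\le k}\ \prod_{j>k,\ \lambda_j>l}\frac{f_{j-i-1}(\lambda_i-l)\,f_{j-i}(\lambda_i-\lambda_j)}{f_{j-i}(\lambda_i-l)\,f_{j-i-1}(\lambda_i-\lambda_j)}.$$
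If $F$ is not finite on the upper side, put $\sigma^+(\lambda)=\varnothing$ and $H^+=1$.

Applying these definitions to $F(1/z)$ and $\lambda^*$ gives finiteness on the lower side, the lower flange $\sigma^-(\lambda)$, and $H^-(\lambda)$. Let $\lambda^\flat$ be $\lambda$ with both flanges cut off: each $\lambda_j>l$ with $j>k$ is replaced by $l$, and symmetrically at the lower end.

Write $\sigma(\lambda)=(\sigma^+(\lambda),\sigma^-(\lambda))$, and order pairs of partitions by inclusion of both components. Then $\lambda\le\nu$ implies $\sigma(\lambda)\subset\sigma(\nu)$.

A pair $\sigma=(\sigma^+,\sigma^-)$ is *admissible* for $F$ if it is empty on each side on which $F$ is not finite. For such a pair define
$$\varphi_{F,\sigma}(\lambda)=\begin{cases}H^+(\lambda)H^-(\lambda)\,\varphi_F(\lambda^\flat),&\sigma(\lambda)=\sigma,\\ \infty,&\sigma(\lambda)\subsetneq\sigma,\\ 0,&\text{otherwise.}\end{cases}\tag{1.4}$$

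**Theorem 1.1.** *For every $\theta>0$, the indecomposable semifinite harmonic functions on $GT$ are exactly the functions $c\,\varphi_{F,\sigma}$, where $c>0$, $F\in\Omega$, and $\sigma$ is admissible for $F$. The function determines $c$, $F$ and $\sigma$.*

### 1.2. Limits of skew Jack polynomials

Consider signatures $\nu(N)\in GT_N$, where $N$ runs through any infinite set of integers. The positive entries of $\nu(N)$ and of $\nu(N)^*$ form two partitions. The sequence is a *Vershik–Kerov (VK) sequence* [VK2] if, for both partitions, each row length, each column length and the size have finite limits after division by $N$.

For $\lambda\le\nu$ put
$$\Phi_{\nu/\lambda}(z_1,\dots,z_m)=\frac{P_{\nu/\lambda}(z_1,\dots,z_m,1,\dots,1)}{\dim(\lambda,\nu)},\qquad \Phi_\nu=\Phi_{\nu/\varnothing}.$$
By [OO2, Theorem 1.1], along a VK sequence $\Phi_{\nu(N)}$ tends to $F(z_1)\cdots F(z_m)$ for an explicit $F\in\Omega$. We call $F$ the *limit function* of the sequence. Let $GT^\lambda=\{\mu:\mu\ge\lambda\}$.

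**Theorem 1.2.** *Fix $\lambda$, and let $\nu(N)\ge\lambda$. The following are equivalent.*

1. *The functions $\Phi_{\nu(N)/\lambda}(z)$ of one variable converge pointwise on the circle to a function continuous at $1$.*
2. *The sequence $\nu(N)$ is VK.*
3. *The kernels $K_N(\mu)=\dim(\mu,\nu(N))/\dim(\lambda,\nu(N))$ converge pointwise on $GT^\lambda$ to a solution of (1.1).*

*If these hold and $F$ is the limit function, then $\Phi_{\nu(N)/\lambda}\to F(z_1)\cdots F(z_m)$ uniformly on every torus, and*
$$K_N(\mu)\to h_{F,\lambda}(\mu):=\frac{\varphi_{F,\sigma(\lambda)}(\mu)}{\varphi_{F,\sigma(\lambda)}(\lambda)}.\tag{1.5}$$

When $\lambda$ has a nonempty flange, the limit theorem for $\Phi_\nu$ gives only $0/0$ for the limit of $K_N$. This is the case that produces infinite harmonic functions.

### 1.3. The boundary above a vertex

**Theorem 1.3.** *For every $\lambda$, the map $F\mapsto h_{F,\lambda}$ is a bijection from $\Omega$ onto the extreme points of the convex set of nonnegative harmonic functions on $GT^\lambda$ that equal $1$ at $\lambda$.*

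The equivalence of (1) and (2) in Theorem 1.2 is proved in Section 4. The proofs of all three theorems are completed in Section 6.

### 1.4. Related results

**1.4.1. Other graphs, and the case $\theta=1$.** Semifinite harmonic functions on the Young graph were classified by Vershik and Kerov [VK1], and again by Wassermann [W] with an algebraic method. Safonkin [S] gives a combinatorial account of that method and points out that it also yields the list for the Young graph with Macdonald multiplicities. Our definitions follow [S].

For $\theta=1$ our problem is that of the infinite characters of $U(\infty)$, studied by Boyer [B1, B3]. We claim no novelty for that value. To our knowledge, the infinite functions in Theorem 1.1 have not been classified for any other $\theta$. For $\lambda=\varnothing$, Theorems 1.2 and 1.3 are the results of [OO2], which extend [VK2].

**1.4.2. The two difficulties.** The algebraic method starts from a ring with nonnegative structure constants. Here these would be the coefficients of $P_{\nu/\lambda}$ in the Jack basis. For general $\theta$ their nonnegativity is part of a conjecture of Stanley [St, Conjecture 8.3], which we neither use nor prove.

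In addition, each vertex of $GT$ has infinitely many successors. The first and last entries of a signature can make large jumps that cancel in $|\nu|$, so mass could escape in a limit without this being visible in $\Phi_{\nu/\lambda}$. Theorem 3.1 and Lemma 5.2 exclude this.

**1.4.3. Borrowed techniques.** The use of the binomial formula, and the comparison of fourth and second moments in Section 4, are taken from [OO2]. Removing the nearest singularity of $F$, as in Section 5, goes back to [ASW] and was developed for Macdonald polynomials by Matveev [Ma]. Lemmas 6.1 and 6.2 adapt arguments of Wassermann and Boyer [W, B1, B2]; see [S, Sections 4 and 5].

## 2. Jack polynomials and eigenfunctions

### 2.1. Branching coefficients

For $\mu\in GT_n$ and $\nu\succ\mu$ we have [M, Chapter VI; OO2, Section 2.3]
$$\psi_{\nu/\mu}=\prod_{1\le i\le j\le n}\frac{f_{j-i}(\mu_i-\mu_j)\,f_{j-i}(\nu_i-\nu_{j+1})}{f_{j-i}(\nu_i-\mu_j)\,f_{j-i}(\mu_i-\nu_{j+1})}.\tag{2.1}$$
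These numbers are unchanged by the involution $*$ and by adding a constant to all entries.

Since $f_m(x)\sim x^{1-\theta}$ at infinity, $f_m(x)$ is comparable to $(1+x)^{1-\theta}$ for $x\ge0$. In particular, the $(i,j)$ factor of (2.1) lies between
$$(2+t)^{-C}\ \text{ and }\ (2+t)^{C},\qquad t=\min(\nu_i-\mu_i,\ \mu_j-\nu_{j+1}),\tag{2.2}$$
where $C$ depends only on $n$ and $\theta$.

**Lemma 2.1.** *For $F\in\Omega$ we have $\varphi_F\ge0$, and $\varphi_F(\lambda)>0$ if both flanges of $\lambda$ are empty.*

*Proof.* By translation we may assume $b=0$. By the Pieri rules [M], multiplication by $\prod(1-\alpha z_i)^{-\theta}$, $\prod(1+\beta z_i)$ or $e^{\gamma\sum z_i}$ has a nonnegative matrix in the Jack basis, with unit diagonal. For a positive parameter, the entries are positive on all horizontal strips, all vertical strips and all skew shapes, respectively.

A partition $\rho$ with $\rho_{k+1}\le l$ can be built from $l$ vertical and $k$ horizontal strips. If $F$ is not finite on the upper side, every partition can be built. So the factors of $F_+$ create the positive entries of $\lambda$ from the zero signature with a positive coefficient. The factors of $F_-$ then create the negative entries in the same way. ∎

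### 2.2. The binomial formula

Let $Q_\mu$ be the basis dual to the Jack symmetric functions $P_\mu$. The shifted Jack polynomials $Q^*_\mu$ form a basis of the algebra of shifted symmetric functions, and the top homogeneous part of $Q_\mu^*$ is $Q_\mu$. For partitions, $Q^*_\mu(\rho)=0$ unless $\mu\subset\rho$, and $Q^*_\mu(\mu)\ne0$ [KS]. For $\kappa\in GT_j$ and $m\le j$,
$$\Phi_\kappa(z_1,\dots,z_m)=\sum_{\ell(\mu)\le m}\frac{Q^*_\mu(\kappa)}{(j\theta)_\mu}P_\mu(z-1),\qquad (t)_\mu=\prod_{(r,s)\in\mu}\bigl(t+s-1-\theta(r-1)\bigr),\tag{2.3}$$
as a Taylor series at $z=1$; see [OO1] and [OO2, (2.7)]. Put
$$\mathfrak N(\kappa)^2=\sum_r\kappa_r^2+\theta|\kappa|^2+\theta\sum_{r<s}(\kappa_r-\kappa_s)=\frac{(j\theta+1)Q^*_{(1)}(\kappa)+2Q^*_{(2)}(\kappa)}{\theta}.\tag{2.4}$$

We use two results of [OO2].

**(A)** (Theorem 5.4.) For $\kappa\in GT_j$ we have $|Q_\mu^*(\kappa)|\le C_\mu\max(\mathfrak N(\kappa),j)^{|\mu|}$.

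**(B)** (Theorems 1.2, 4.1 and 5.1.) A sequence $\nu(N)$ is VK if and only if $Q^*_\mu(\nu(N))/N^{|\mu|}$ converges for every $\mu$. This is also equivalent to pointwise convergence of $\Phi_{\nu(N)}(z)$, in one variable, to a function continuous at $1$. The Taylor coefficients in (2.3) then tend to those of $\prod F(z_i)$, where $F$ is the limit function.

### 2.3. Eigenfunctions

An *ideal* is a set $I\subset GT$ that contains $GT^\mu$ whenever it contains $\mu$. A harmonic function *on an ideal* always means a finite nonnegative solution of (1.1) on it. Such a function is an *eigenfunction* with *eigenvalue* $F(z)=\sum c_jz^j$, where $(c_j)$ is a probability distribution on $\mathbb Z$, if
$$\sum_{\nu\succ\mu}\psi_{\nu/\mu}\,z^{|\nu|-|\mu|}\varphi(\nu)=F(z)\varphi(\mu),\qquad\mu\in I.\tag{2.5}$$
For example, $\varphi_F$ is an eigenfunction on $GT$ with eigenvalue $F$.

If $\varphi$ is harmonic on an ideal and $\varphi(\mu)>0$, the transition probabilities $\psi_{\nu/\kappa}\varphi(\nu)/\varphi(\kappa)$ define a random path starting at $\mu$. Its *increments* $w_1,w_2,\dots$ are the successive differences of $|\cdot|$. They are exchangeable, because skew Jack polynomials are symmetric. For an eigenfunction they are independent with law $(c_j)$.

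**Lemma 2.2.** *Let $\varphi$ be harmonic on an ideal $I$.*

(a) *The coefficient $\varphi_j(\mu)$ of $z^j$ on the left of (2.5) is harmonic on $I$, and $\sum_j\varphi_j=\varphi$.*

(b) *If $\varphi$ is bounded above by an eigenfunction, then it is an eigenfunction with the same eigenvalue.*

(c) *If $I=GT^\lambda$, $\varphi(\lambda)>0$, and the increments of the path from $\lambda$ are independent with law $(c_j)$, then (2.5) holds.*

*Proof.* Part (a) follows from $P_{\rho/\mu}(z,1)=P_{\rho/\mu}(1,z)$. In (b) and (c), take $\mu$ with $\varphi(\mu)>0$. The law of the increments from $\mu$ is exchangeable and absolutely continuous with respect to the product law. By the Hewitt–Savage zero–one law the two coincide, which gives (2.5) at $\mu$. If $\varphi(\mu)=0$, both sides of (2.5) vanish. ∎

## 3. An estimate for the rows of a random path

In this section and the next, $\lambda\in GT_n$ is fixed and $n\ge1$. Given $\nu\in GT_N$ above $\lambda$, choose a path
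$$\lambda=x^n\prec x^{n+1}\prec\dots\prec x^N=\nu$$
with probability proportional to the product of its multiplicities. The increments $w_i=|x^{n+i}|-|x^{n+i-1}|$ have generating function $\Phi_{\nu/\lambda}$, so they are exchangeable. Constants never depend on $N$ or $\nu$.

**Theorem 3.1.** *For all $j\ge n$ and $d\ge1$ there is a constant $C$ such that, for all large $N$,*
$$\mathbb E\|x^j\|^d\le C\,(1+\mathbb E|w_1|^d).$$

The proof rests on a lemma about a continuous model.

**Lemma 3.2.** *Given $p\ge1$ and $\eta>0$, there is $\varepsilon>0$ with the following property. Let $[u_i,v_i]$, $1\le i\le p$, be disjoint nondegenerate intervals inside a segment of length $D$, one of them of length at least $\eta D$. Put $A(t)=\prod(t-u_i)(t-v_i)$, and let $y\in\prod[u_i,v_i]$ have density proportional to*
$$\prod_{i<j}|y_i-y_j|^{2-2\theta}\prod_i|A(y_i)|^{\theta-1}.\tag{3.1}$$
*Then $\mathbb P(|\sum y_i-a|\ge\varepsilon D)\ge\varepsilon$ for every real $a$.*

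*Proof of Theorem 3.1.* Fix $m>n$ with $n+m\ge j$, and put $L=\|x^{n+m}\|\ge\|x^j\|$ and $B=\|\lambda\|$. Given the neighbouring rows, the entry $x^p_i$ ranges over the interval with endpoints
$$u_i=\max(x^{p-1}_i,x^{p+1}_{i+1}),\qquad v_i=\min(x^{p-1}_{i-1},x^{p+1}_i),\tag{3.2}$$
where nonexistent entries are omitted. Let $\Delta$ be the greatest length of these intervals over $n<p<n+m$.

*Step 1.* We claim that
$$L\le|w_1|+2nB+2m\Delta.\tag{3.3}$$
For $1\le s<m$ we have $x_s^{n+s-1}\le\lambda_1\le B$. By (3.2), $x_s^{n+s}>B+\Delta$ therefore implies $x_{s+1}^{n+s+1}\ge x_s^{n+s}-\Delta$. So if $x^{n+1}_1>B+m\Delta$, the row $x^{n+m}$ has at least $m$ positive entries. Likewise, if the last entry of $x^{n+1}$ is below $-B-m\Delta$, it has at least $m$ negative entries.

Since $n+m<2m$, one of the two extreme entries of $x^{n+1}$ has modulus at most $B+m\Delta$. The inner entries have modulus at most $B$, so $\|x^{n+1}\|\le|w_1|+2nB+m\Delta$. Each later step moves the extreme entries by at most $\Delta$. This proves (3.3).

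*Step 2.* Condition on all rows except $x^p$, where $n<p<n+m$. The $2p$ endpoints (3.2) are the entries of $x^{p-1}$ and $x^{p+1}$, counted with multiplicity. By (2.1), the conditional weight of $x=x^p$ is, up to bounded factors and normalization,
$$\prod_{r<s}(1+|x_r-x_s|)^{2-2\theta}\prod_{r,s}\bigl[(1+|x_r-u_s|)(1+|x_r-v_s|)\bigr]^{\theta-1}.$$
Consider (3.1) for the intervals $[u_i-2i-\frac12,\ v_i-2i+\frac12]$, which are at distance at least $1$ from each other. Since $\theta>0$, its integral over the unit cube centred at $(x_i-2i)_i$ is comparable to the weight above.

Suppose that $L$ is large and that some interval in row $p$ has length at least $L/(6m)$. Apply Lemma 3.2 with $D=3L$. It shows that $|w_{p-n}|\ge\varepsilon' L$ with conditional probability at least $\varepsilon'$, for a constant $\varepsilon'\in(0,\frac13)$.

*Step 3.* For large $L$, (3.3) forces $|w_1|\ge L/3$ or $\Delta\ge L/(6m)$. By Step 2 and exchangeability,
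$$\mathbb P(L\ge T)\le C\,\mathbb P(|w_1|\ge\varepsilon' T)\qquad\text{for }T\ge C.$$
Integrating against $T^{d-1}dT$ proves the theorem. ∎

*Proof of Lemma 3.2.* We may take the segment to be $[0,1]$. Call $y_i$ *$\delta$-free* if its distance from $u_i$ and from $v_i$ is at least $\delta$.

It suffices to find $\delta=\delta(p,\eta,\theta)$ such that some $y_i$ is $\delta$-free with probability at least $\delta$. Indeed, shifting a $\delta$-free coordinate by $\delta/2$ changes (3.1) by a bounded factor. Either before or after the shift we have $|\sum y_i-a|\ge\delta/4$.

Put $r_i(t)=-A(t)/\prod_{j\ne i}(t-y_j)^2$. The conditional density of $y_i$ is proportional to $r_i^{\theta-1}$. Moreover,
$$0\le r_i\le1\quad\text{on }[u_i,v_i].\tag{3.4}$$
To see this, list the endpoints on one side of $t$ by their distance from $t$, and group them in consecutive pairs, leaving out the last. The $s$-th pair is no farther from $t$ than the $s$-th point $y_j$ on that side. The two unpaired endpoints contribute at most $1$.

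On the middle third of the long interval we have $r_i\ge(\eta/3)^{2p}$. Together with (3.4), this settles the case $\theta\ge1$.

Now let $\theta<1$. For real $z$ outside the intervals,
$$R(z):=\frac{A(z)}{\prod(z-y_i)^2}=1-\sum_i\left[\frac{r_i(y_i)}{(z-y_i)^2}+\frac{r_i'(y_i)}{z-y_i}\right].$$
The derivative of $r_i(t)^\theta/(z-t)$ has integral zero over $[u_i,v_i]$. Therefore
$$\mathbb E\left[\frac{r_i(y_i)}{(z-y_i)^2}+\theta\,\frac{r_i'(y_i)}{z-y_i}\right]=0,$$
and so
$$\mathbb ER(z)=1+\Bigl(\frac1\theta-1\Bigr)\int\frac{M(dt)}{(z-t)^2},\qquad M=\mathbb E\sum_ir_i(y_i)\delta_{y_i}.\tag{3.5}$$
By (3.4), $M$ is a positive measure of mass at most $p$.

Suppose that no $\delta$ works. Choose counterexamples with $\delta\to0$ along which the endpoints, the law of $y$, and $M$ all converge. In the limit each $y_i$ is almost surely an endpoint of its interval, and $M$ is supported on the endpoints. Identity (3.5) still holds outside the limit intervals.

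Let $v$ be the right end of the rightmost nondegenerate limit interval. For each of the finitely many values of $y$, the function $R$ is positive just to the right of $v$. It has either a simple pole or a simple zero at $v$.

Let $z\downarrow v$. The left side of (3.5) is $O(1/(z-v))$, so $M(\{v\})=0$. The right side is then bounded, so the pole has probability zero. Hence the left side tends to $0$, while the right side is at least $1$. This is a contradiction. ∎

## 4. Necessary and sufficient conditions of convergence

**Theorem 4.1.** *Conditions (1) and (2) of Theorem 1.2 are equivalent. If they hold, then $\Phi_{\nu(N)/\lambda}\to\prod F(z_i)$ uniformly on every torus, and for each $j$ the laws of $x^j$ form a tight family.*

Write $\Phi_{\nu/\lambda}(z_1,\dots,z_{N-n})=\sum b_\mu P_\mu(z-1)$. In particular, $b_{(d)}=\mathbb E\binom{w_1}{d}$. The next lemma takes the place of a binomial formula for the $b_\mu$.

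**Lemma 4.2.** *Let $d=|\mu|\le N-n$. For $n\le j\le N$, the function $g_\mu(j)=\mathbb E\,Q_\mu^*(x^j)$ is a polynomial in $j$ of degree at most $d$. Its coefficient of $j^d$ is $\theta^db_\mu$.*

*Proof.* For $y=(y_1,\dots,y_n)$ put
$$S_j(y)=\sum_{\kappa\in GT_j}\dim(\kappa,\nu)\,Q^*_\mu(\kappa)\,P_\kappa(y,1^{j-n}).$$
The coefficient of $P_\lambda(y)$ in $S_j$ is $\dim(\lambda,\nu)g_\mu(j)$.

Expand $P_\nu(t)=\sum a_\pi P_\pi(t-1)$, with $a_\pi=0$ for $\ell(\pi)>N$. Setting the last $N-j$ variables equal to $1$ and using (2.3), we get
$$\sum_{\kappa\in GT_j}\dim(\kappa,\nu)P_\kappa(1^j)\,Q_\pi^*(\kappa)=(j\theta)_\pi\,a_\pi.\tag{4.1}$$
This also holds for $\ell(\pi)>j$, when both sides vanish.

Next write $Q^*_\mu Q^*_\rho=\sum_\pi c^\pi_{\mu\rho}Q^*_\pi$. Only partitions $\pi\supset\rho$ occur, as one sees by evaluating at a minimal exception. Also $|\pi|\le|\rho|+d$. Applying (2.3) to $P_\kappa(y,1^{j-n})$, and then (4.1), gives
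$$S_j(y)=\sum_{\ell(\rho)\le n}P_\rho(y-1)\sum_{\pi\supset\rho}c^\pi_{\mu\rho}\,a_\pi\,\frac{(j\theta)_\pi}{(j\theta)_\rho}.$$
The last ratio is a polynomial in $j$ with leading term $(j\theta)^{|\pi|-|\rho|}$.

For $|\pi|=|\rho|+d$, the number $c^\pi_{\mu\rho}$ is the coefficient of $Q_\pi$ in $Q_\mu Q_\rho$. By duality it is the coefficient of $P_\rho(y)P_\mu(z)$ in $P_\pi(y,z)$. Hence the $d$-th difference of $S_j$ in $j$ equals $d!\,\theta^d$ times the coefficient of $P_\mu(z-1)$ in $P_\nu(y,z)$. Both are Laurent polynomials in $y$, and we compare their coefficients of $P_\lambda(y)$. ∎

**Lemma 4.3.** *Put $s=1+\mathfrak N(\nu)/N$ and $M_d=\mathbb Ew_1^d$. For each even $d$ and all large $N$,*
$$M_d\le C_d\,s^d,\qquad s^2\le C(1+M_2).$$

*Proof.* By interlacing, $\sum\kappa_r^2$ and $\sum_{r<t}(\kappa_r-\kappa_t)$ do not decrease along a path. Thus
$$\mathfrak N(x^j)^2\le\mathfrak N(\nu)^2+\theta|x^j|^2.$$
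Given the multiset of all increments, whose sum is $|\nu|-|\lambda|$, the number $|x^j|-|\lambda|$ is the sum of a sample drawn without replacement. By [H, Theorem 4], its even central moments are bounded by those for sampling with replacement. The Marcinkiewicz–Zygmund inequality then gives
$$\mathbb E|x^j|^d\le C(N^ds^d+N^{d/2}M_d).$$
By (A) and Hölder's inequality, for $1\le r\le d$,
$$\max_j|g_{(r)}(j)|\le C\bigl(N^rs^r+N^{r/2}M_d^{r/d}\bigr).$$
Take the $r$-th difference of $g_{(r)}$ with step $\lfloor (N-n)/r\rfloor$. Lemma 4.2 yields $|b_{(r)}|\le C(s^d+N^{-1/2}M_d)$. Since $M_d$ is a fixed linear combination of $b_{(1)},\dots,b_{(d)}$, the first inequality follows for large $N$.

By (2.4) and Lemma 4.2, $\mathbb E\,\mathfrak N(x^j)^2$ is a polynomial in $j$ of degree at most $2$. By Theorem 3.1, its values at $j=n,n+1,n+2$ are at most $C(1+M_2)$. So its value $\mathfrak N(\nu)^2$ at $j=N$ is at most $CN^2(1+M_2)$. ∎

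*Proof of Theorem 4.1.* *Sufficiency.* Let $\nu=\nu(N)$ be VK. By (2.4) and (B), $s$ is bounded, so all moments of $w_1$ are bounded. By Theorem 3.1 the same holds for $\|x^j\|$ with $j$ fixed. This proves tightness, and shows that $g_\mu(n),\dots,g_\mu(n+d)$ are bounded, where $d=|\mu|$. Newton's interpolation formula now gives
$$Q^*_\mu(\nu)=g_\mu(N)=\theta^db_\mu N^d+O(N^{d-1}).$$
By (2.3) and (B), the Taylor coefficients of $\Phi_{\nu/\lambda}$ tend to those of $\prod F(z_i)$. Since $F$ is analytic near the circle, the method of moments applies. Thus $(w_1,\dots,w_m)$ converges in law, and its generating function converges uniformly.

*Necessity.* Under condition (1), the laws of $w_1$ are tight by Lévy's continuity theorem. Lemma 4.3 gives $M_4\le C(1+M_2)^2$. If $M_2$ tended to infinity along a subsequence, the Paley–Zygmund inequality would bound $\mathbb P(w_1^2\ge M_2/2)$ away from zero, contrary to tightness. So $M_2$ is bounded, and therefore so is $s$.

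By (A) and (B), every subsequence of $\nu(N)$ contains a VK subsequence. Along it, $\Phi_{\nu(N)}(z)$ and $\Phi_{\nu(N)/\lambda}(z)$ have the same limit, by sufficiency. Hence the whole sequence $\Phi_{\nu(N)}(z)$ tends to the limit in condition (1). By (B), $\nu(N)$ is VK. ∎

**Corollary 4.4.** *The eigenvalue of a nonzero eigenfunction on an ideal belongs to $\Omega$.*

*Proof.* Start the random path at a vertex $\lambda\ne\varnothing$ where the function is positive. Given $x^N$, the earlier rows have the law described in Section 3. Therefore $\mathbb P(w_1=j\mid x^N)$ is the conditional expectation of the frequency of $j$ among $w_1,\dots,w_{N-n}$. By the law of large numbers it tends to $c_j$ in $L^1$.

Along a subsequence this convergence holds almost surely for all $j$. So there are signatures $\nu(N)$ with $\Phi_{\nu(N)/\lambda}(z)\to F(z)$, and Theorem 4.1 applies. ∎

## 5. Flanges do not grow

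**Theorem 5.1.** *Let $\varphi$ be an eigenfunction on an ideal $I$, with eigenvalue $F\in\Omega$. If $\lambda\in I$, $\nu\ge\lambda$ and $\varphi(\nu)>0$, then $\sigma(\nu)=\sigma(\lambda)$.*

By symmetry it suffices to treat the upper flange, with $F$ finite on the upper side. We use induction on $k$.

### 5.1. The case $k=0$

After a translation we have $l=0$, so $c_0>0$ and $c_j=0$ for $j>0$. It is enough to consider one step $\mu\prec\nu$, with $\mu\in I\cap GT_N$ and $\varphi(\nu)>0$. The case $N=0$ is immediate, so let $N\ge1$.

Since $c_0>0$, for every $m$ there is $\rho\ge\nu$ of length $N+1+m$ with $|\rho|=|\nu|$ and $\varphi(\rho)>0$. Put
$$x_i=\min(\rho_i,\mu_{i-1}),\qquad 1\le i\le N+1,\qquad\mu_0=\infty.$$
Then $\mu\prec x\le\rho$, so $\varphi(x)>0$. By (2.5), $|x|\le|\mu|$. Since $x_i\ge\mu_i$ for $2\le i\le N$, it follows that $\rho_1+x_{N+1}\le\mu_1$.

If $\rho_{N+1}=-t\le-1$, then $\rho_1\le t+2\|\mu\|$, and
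$$|\nu|=|\rho|\le N(t+2\|\mu\|)-(m+1)t.$$
This is impossible for large $m$. So we may assume $\rho_{N+1}\ge0$.

Let $\mu$ have $p$ positive entries. For $i\ge p+2$ we have $x_i=\mu_{i-1}$ and $\nu_i\le0$. For $i\le p+1$ we have $x_i\ge\max(\nu_i,0)$. Hence
$$0\ge|x|-|\mu|\ge|\sigma^+(\nu)|-|\sigma^+(\mu)|,$$
as required.

### 5.2. An estimate after a large jump

Now let $k\ge1$. Let $a\in(0,1)$ be the largest of the $\alpha_i^+$, and let $r$ be its multiplicity. Then $F=(1-az)^{-r\theta}G$, where $G$ has nonnegative Laurent coefficients and its series converges for $1\le|z|\le a^{-1}+\delta$, with some $\delta>0$. Convolving the two series gives
$$c_R\sim C R^{r\theta-1}a^R\quad(R\to+\infty),\qquad C>0.$$
Using also $c_j\le1$ for negative $j$, we obtain, for all $t\in\mathbb Z$ and all large $R$,
$$c_t\le(2+|t|)^Ca^t,\qquad c_{R+t}\le(2+|t|)^Ca^tc_R.\tag{5.1}$$

**Lemma 5.2.** *Fix $\mu\in I\cap GT_N$ and $j\in\mathbb Z$. Let $\Sigma_R(T)$ be the sum of $\psi_{x/\mu}\psi_{x'/x}\varphi(x')$ over all $\mu\prec x\prec x'$ such that $|x|=R$, $|x'|=R+j$, and the last entry of $x'$ is at most $-T$. Then $\Sigma_R(T)/c_R\to0$ as $T\to\infty$, uniformly in large $R$.*

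*Proof.* Choose $j_0$ with $c_{j_0}>0$, and put $m=2N+2$. Extend the paths by $m-2$ steps with increment $j_0$. By (2.5), this multiplies the sum by the constant $c_{j_0}^{m-2}$.

Consider one extended path. Let it end at $\nu$, and put $Y=-\nu_{N+m}\ge T\ge2$. Every row after $\mu$ has first entry at least $R-|\mu|$ and sum $R+O(1)$. Its other entries are at least $-Y$, and their sum is bounded above. So these other entries are $O(Y)$, and the first entry is $R+O(Y)$. Also $(m-1)\nu_m\le NY+O(1)$, which gives $\nu_m\le Y/2+O(1)$.

We compare with a second path from $\mu$ to $\nu$:
$$y_i^s=\min(\nu_i,\mu_{i-s}),\qquad 0\le s\le m,\quad 1\le i\le N+s,$$
where $\mu_i=\infty$ for $i\le0$. Its increments $t_1,\dots,t_m$ have sum $R+O(1)$. They satisfy $t_1=R+O(Y)$, $t_s=O(Y)$ for $s>1$, and
$$t_m=-Y+\sum_{i=m}^{N+m-1}(\nu_i-\mu_{i-m+1})_+\le-Y/2+O(1).$$
Here the terms with $i>m$ are bounded because $\nu_i\le\mu_{i-m}$.

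On both paths the quantity $t$ in (2.2) is always $O(Y)$. So the product of the multiplicities along either path lies between $Y^{-C}$ and $Y^C$. Applying (2.5) along the second path, and then (5.1) and $c_{t_m}\le1$, we get
$$\varphi(\nu)\le Y^{O(1)}c_{t_1}\cdots c_{t_m}\le Y^{O(1)}a^{-t_m}c_R\le Y^{O(1)}a^{Y/2}c_R.$$
There are $Y^{O(1)}$ extended paths with a given $Y$. Summing over $Y\ge T$ proves the lemma. ∎

### 5.3. Removal of the first row

Let $\lambda\in I\cap GT_n$, and put $\lambda_i=-\infty$ for $i>n$. Let $J$ be the ideal of all $\kappa\in GT_{n+m}$, $m\ge0$, such that $(X,\kappa)\ge\lambda$ for large $X$. Explicitly, the conditions are
$$\kappa_i\ge\lambda_{i+1},\qquad\kappa_{i+m}\le\lambda_i\qquad(1\le i\le n).$$
For $\kappa\in J$ and large $R$, put $\kappa[R]=(R-|\kappa|,\kappa)$ and $u_R(\kappa)=\varphi(\kappa[R])/c_R$.

*Step 1.* For $\mu\in GT^\lambda\cap GT_N$ and large $R$, equation (2.5) gives
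$$\frac{c_{R-|\mu|}}{c_R}\,\varphi(\mu)=\sum_\kappa\psi_{\kappa[R]/\mu}\,u_R(\kappa).\tag{5.2}$$
The sum is over $\kappa\in GT_N$ with $\mu_i\ge\kappa_i\ge\mu_{i+1}$, where $\mu_{N+1}=-\infty$.

Every $\kappa\in J$ occurs for some $\mu$, and by (2.1) the coefficient $\psi_{\kappa[R]/\mu}$ has a positive limit. Hence $u_R(\kappa)$ is bounded in $R$. Fix a shift-invariant Banach limit, and let $u(\kappa)$ be its value on this sequence.

By Lemma 5.2 with $j=j_0$, the series (5.2) converges uniformly in $R$. Its left side tends to $a^{-|\mu|}\varphi(\mu)$. Consequently:

> If $\varphi(\mu)>0$, then $u(\kappa)>0$ for some $\kappa\in J\cap GT_N$ with $\kappa_i\ge\mu_{i+1}$ for all $i$.

*Step 2.* Take the coefficient of $z^j$ in (2.5) at the vertex $\kappa[R]$:
$$c_j\,u_R(\kappa)=\frac{c_{R+j}}{c_R}\sum_{\kappa'}\psi_{\kappa'[R+j]/\kappa[R]}\;u_{R+j}(\kappa').$$
The sum is over $\kappa'\succ\kappa$ with $d:=j-|\kappa'|+|\kappa|\ge0$ and $\kappa_1'\le R-|\kappa|$. The conditions $\kappa'\succ\kappa$ and $d\ge0$ leave only finitely many $\kappa'$ with last entry above $-T$. By Lemma 5.2, this series also converges uniformly in $R$.

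As $R\to\infty$, the factor $(1,1)$ of (2.1) tends to $f_0(0)/f_0(d)=(\theta)_d/d!$. The other factors with first index $1$ tend to $1$, and the remaining factors give $\psi_{\kappa'/\kappa}$. Therefore
$$c_j\,u(\kappa)=a^j\sum_{\kappa'\succ\kappa,\ d\ge0}\frac{(\theta)_d}{d!}\,\psi_{\kappa'/\kappa}\,u(\kappa').$$
Multiply by $z^j$ and sum over $j$. We find that
$$\varphi'(\kappa)=a^{|\kappa|}(1-a)^{-\theta N}u(\kappa),\qquad\kappa\in J\cap GT_N,$$
is an eigenfunction on $J$ with eigenvalue $F(z)\bigl(\frac{1-az}{1-a}\bigr)^\theta$. This eigenvalue lies in $\Omega$ and has invariants $k-1$ and $l$.

*Step 3.* Let $\nu\in GT_{n+m}$ be above $\lambda$, with $\varphi(\nu)>0$. Passing to a higher vertex where $\varphi>0$ can only enlarge the flange, so we may assume $m\ge n+k$. Take $\kappa$ from Step 1 for $\mu=\nu$, and put
$$\kappa^0_i=\max(\lambda_{i+1},\kappa_{i+m}),\qquad 1\le i\le n.$$
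Then $\kappa^0\in J$, $\kappa^0\le\kappa$ and $\varphi'(\kappa)>0$.

By the induction hypothesis, $(\kappa_i-l)_+=(\kappa^0_i-l)_+$ for $k\le i\le n$, and $\kappa_i\le l$ for $i\ge\max(k,n+1)$. In particular $\kappa_{i+m}\le l$ for $1\le i\le n$. Hence, for $i\ge k$,
$$(\nu_{i+1}-l)_+\le(\kappa_i-l)_+=(\lambda_{i+1}-l)_+.$$
Thus $\sigma^+(\nu)\subset\sigma^+(\lambda)$, and Theorem 5.1 is proved. ∎

Taking $\varphi=\varphi_F$ and $\lambda=\varnothing$, we see that $\varphi_F$ vanishes on every signature with a nonempty flange.

## 6. Proofs of the main theorems

### 6.1. Existence and uniqueness of eigenfunctions

Fix $F\in\Omega$, and put $H=H^+H^-$.

**Lemma 6.1.** *The map $\nu\mapsto\nu^\flat$ is a bijection from $\{\nu\succ\mu:\sigma(\nu)=\sigma(\mu)\}$ onto the set of successors of $\mu^\flat$ with empty flanges. Moreover,*
$$\psi_{\nu/\mu}H(\nu)=\psi_{\nu^\flat/\mu^\flat}H(\mu).$$

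*Proof.* Suppose $F$ is finite on both sides, and let $l'$ be the invariant $l$ of $F(1/z)$. Then $l+l'\ge0$, so cutting off one flange changes neither the other flange nor its factor in $H$. We may therefore treat the two sides one after the other, and by symmetry only the upper one.

Let the upper flange occupy the rows $S=\{k+1,\dots,k+r\}$. For $j\in S$ we have $\nu_j=\mu_j=:a_j$, while $\nu_{k+r+1}\le l$. Replacing all $a_j$ by $l$ preserves interlacing. Conversely, a successor of the cut signature with empty upper flange has entries $l$ in the rows $S$, and the $a_j$ can be restored. This gives the bijection.

In (2.1), the factors with $i\in S$ equal $1$, and those with $i>k+r$ do not involve the $a_j$. The factors with $i\le k$ depend on the $a_j$ only through $G_a(\nu)/G_a(\mu)$, where
$$G_a(\mu)=\prod_{i\le k}\prod_{j\in S}\frac{f_{j-i-1}(\mu_i-a_j)}{f_{j-i}(\mu_i-a_j)}.$$
Since $H^+=G_{(l,\dots,l)}/G_a$, the identity follows. ∎

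**Lemma 6.2.** *If $\varphi$ is an eigenfunction on $I$ with eigenvalue $F$, then $\varphi(\mu)\varphi_F(\nu)=\varphi(\nu)\varphi_F(\mu)$ for all $\mu,\nu\in I$.*

*Proof.* Let $\mu\in GT_p$ and $\nu\in GT_q$. Iterating (2.5) gives
$$\sum_{\rho\in GT_{p+q},\ \rho\ge\mu}P_{\rho/\mu}(z_1,\dots,z_q)\,\varphi(\rho)=\varphi(\mu)F(z_1)\cdots F(z_q).$$
The series converges absolutely in the uniform norm on the torus. Jack polynomials are orthogonal there [M, VI.10], so we may extract the coefficient of $P_\nu$ term by term.

Thus $\varphi(\mu)\varphi_F(\nu)=\sum_\rho e^\rho_{\mu\nu}\varphi(\rho)$, where $e^\rho_{\mu\nu}$ is the coefficient of $P_\mu(y)P_\nu(z)$ in $P_\rho(y,z)$. This sum converges absolutely and is symmetric in $\mu$ and $\nu$. ∎

**Proposition 6.3.** *For admissible $\sigma$, formula (1.4) defines an eigenfunction with eigenvalue $F$ on the ideal $I_\sigma=\{\mu:\sigma(\mu)\supset\sigma\}$. It is positive where $\sigma(\mu)=\sigma$. Every eigenfunction on $GT^\lambda$ with eigenvalue $F$ is a multiple of $h_{F,\lambda}$.*

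*Proof.* The first two statements follow from Lemmas 6.1 and 2.1, because $\varphi_F$ is an eigenfunction supported on the signatures with empty flanges.

Let $\varphi$ be an eigenfunction on $GT^\lambda$ with eigenvalue $F$. By Theorem 5.1, it is supported on the $\mu$ with $\sigma(\mu)=\sigma(\lambda)$. Put $\varphi^\flat(\mu^\flat)=\varphi(\mu)/H(\mu)$ for these $\mu$, and put $\varphi^\flat=0$ at the other vertices above $\lambda^\flat$.

By Lemma 6.1, $\varphi^\flat$ is an eigenfunction on $GT^{\lambda^\flat}$. Since $\varphi_F(\lambda^\flat)>0$, Lemma 6.2 shows that it is a multiple of $\varphi_F$. ∎

### 6.2. Proof of Theorem 1.3

By Lemma 2.2(a), an extreme function is an eigenfunction. By Corollary 4.4 and Proposition 6.3, it equals $h_{F,\lambda}$ for some $F\in\Omega$.

Conversely, a harmonic function bounded above by $h_{F,\lambda}$ is a multiple of it, by Lemma 2.2(b) and Proposition 6.3. So $h_{F,\lambda}$ is extreme. Finally, (2.5) recovers $F$ from $h_{F,\lambda}$. ∎

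### 6.3. Proof of Theorem 1.2

For $\lambda=\varnothing$ the conclusions of Theorem 4.1 follow from [OO2]: the laws of the rows converge to the probability laws $\dim(\varnothing,\mu)\varphi_F(\mu)$. So for every $\lambda$ it remains to treat condition (3). Note that
$$\mathbb P(x^j=\mu)=\dim(\lambda,\mu)K_N(\mu).\tag{6.1}$$
If (3) holds, the law of $x^{n+1}$ tends to a probability law, which gives (1).

Suppose (2) holds. By (6.1), the kernels are bounded at each vertex. Let $\varphi$ be a pointwise limit of a subsequence. The kernel $K_N$ satisfies (1.1) below level $N$. Since $\psi_{\mu'/\mu}\le\dim(\lambda,\mu')/\dim(\lambda,\mu)$, tightness of the rows lets us pass to the limit in (1.1).

So $\varphi$ is harmonic. By Theorem 4.1, the increments of its path from $\lambda$ are independent with generating function $F$. Lemma 2.2(c) and Proposition 6.3 give $\varphi=h_{F,\lambda}$. This proves (3) and (1.5). ∎

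### 6.4. Proof of Theorem 1.1

For a harmonic function $h$ on an ideal $I$, define on all of $GT$
$$\bar h(\lambda)=\lim_{N\to\infty}\sum_{\nu\in I\cap GT_N}\dim(\lambda,\nu)h(\nu).$$
The sums increase with $N$. Hence $\bar h$ is harmonic, agrees with $h$ on $I$, and satisfies (1.2). It is the smallest harmonic extension of $h$.

*Step 1: $\varphi_{F,\sigma}$ is semifinite.* Any finitely many signatures with flanges contained in $\sigma$ lie below a common signature with flanges exactly $\sigma$. To construct one, take $q$ and $X$ large and begin with
$$(X^k,\ l+\sigma^+_1,\dots,l+\sigma^+_q),$$
where $X^k$ denotes $k$ entries equal to $X$. If $F$ is not finite on the upper side, begin with $(X^q)$ instead. End with the symmetric block for the lower side.

Let $h$ be the restriction of (1.4) to $I_\sigma$. We show that $\bar h=\varphi_{F,\sigma}$. If $\sigma(\lambda)\not\subset\sigma$, then clearly $\bar h(\lambda)=0$.

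Suppose that $\sigma(\lambda)\subsetneq\sigma$ and $\bar h(\lambda)<\infty$. Then $\bar h$ is finite on $GT^\lambda$. For $\mu\ge\lambda$, in the notation of Lemma 2.2(a),
$$\bar h_j(\mu)=\lim_N\sum_{\rho\in I_\sigma\cap GT_N}h(\rho)\,[z^j]P_{\rho/\mu}(z,1,\dots,1).$$
Move $z$ to the last place, and keep only the paths whose next-to-last vertex lies in $I_\sigma$. By Proposition 6.3 this gives $\bar h_j(\mu)\ge c_j\bar h(\mu)$. Summing over $j$ shows that equality holds.

So $\bar h$ is an eigenfunction on $GT^\lambda$ that is positive at a signature with flanges $\sigma\ne\sigma(\lambda)$. This contradicts Theorem 5.1. Hence $\bar h(\lambda)=\infty$.

*Step 2: $\varphi_{F,\sigma}$ is indecomposable.* Let $\varphi'\le\varphi_{F,\sigma}$ be harmonic. By Theorem 1.3, $\varphi'$ is a multiple of $\varphi_{F,\sigma}$ on each $GT^\lambda$ with $\sigma(\lambda)=\sigma$. The common upper bounds from Step 1 show that the factor does not depend on $\lambda$. At the other vertices where $\varphi_{F,\sigma}$ is finite, both functions vanish.

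*Step 3: the list is complete.* Let $\varphi$ be indecomposable, and let $I=\{\varphi<\infty\}$. The smallest extensions of the functions $\varphi_j$ of Lemma 2.2(a) are semifinite and bounded above by $\varphi$. So $\varphi_j=c_j\varphi$ on $I$, and $\varphi$ is an eigenfunction there.

By (1.2) there is $\lambda$ with $0<\varphi(\lambda)<\infty$. By Corollary 4.4 and Proposition 6.3, $\varphi=c\,\varphi_{F,\sigma(\lambda)}$ on $GT^\lambda$, for some $F\in\Omega$ and $c>0$.

Let $h$ be the restriction of $\varphi$ to $GT^\lambda$. Then $\bar h\le\varphi$, so indecomposability gives $\bar h=\varphi$ on $I$, and (1.2) gives $\bar h=\varphi$ everywhere. The same argument applies to $c\,\varphi_{F,\sigma(\lambda)}$. Therefore the two functions coincide.

Finally, (2.5) determines $F$, the set $\{0<\varphi<\infty\}$ determines $\sigma$, and then $c$ is determined as well. ∎
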